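# The fifth post-Newtonian logarithm in the flux, amplitude and phase of comparable-mass binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

The gravitational-wave flux and phase of non-spinning quasi-circular binaries are known through 4.5 post-Newtonian (PN) order. The next term is proportional to $x^5\ln x$, and its coefficient has been available only for a test mass. Here it is derived for every mass ratio. Relative to the quadrupole formula, the flux contains

$$\left(\frac{916628467}{15717240}-\frac{280386251}{654885}\,\nu-\frac{2204042}{6615}\,\nu^2\right)x^5\ln x .$$

The corresponding terms in the $(2,2)$ amplitude and in the TaylorT4 and TaylorF2 approximants are also given. For equal masses all four have the opposite sign to their test-mass values. The derivation is analytic and uses the hyperheavenly equation and the four-graviton amplitude. The non-logarithmic 5PN term is not determined.

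## I. Introduction

Boyle et al. [1] compared 15 orbits of an equal-mass simulation with waveforms of 3.5PN order in phase and 3PN order in amplitude. TaylorT4 stayed within 0.05 radians of the simulation. They attributed this to chance and asked what higher orders would show.

The phase has since been carried to 4.5PN order and the $(2,2)$ mode to 4PN order [2–5]. Sun et al. [6] find that higher orders still improve the agreement with numerical relativity, but beyond 4.5PN they must use test-mass coefficients [7].

Some ingredients of the next term exist. The 5PN logarithm of the binding energy is known [8]. Logarithms in the flux come from the scale dependence of the multipole moments [9], and the part generated by the total mass is known for all multipoles [10]. Ivanov et al. [11] resummed the parts fixed by the mass and angular momentum, noting that these do not exhaust the logarithms from 4PN order on. The closest work is that of Almeida et al. [12], who computed the mixing caused by one or two factors of the angular momentum. Still missing were:

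- the tails of memory [4] beyond the mass quadrupole;
- the cubic self-interaction of the quadrupole;
- the 1PN response of the orbit to the tail field.

This paper supplies these and assembles the complete coefficient, reducing the relative error of the known flux and chirp rate from $O(x^5\ln x)$ to $O(x^5)$. As usual in PN theory, the derivation uses formal matched expansions.

Section II reduces the problem to a short list of couplings, which are computed in Secs. III and IV and evaluated for circular orbits in Sec. V. Section VI describes the checks, and Sec. VII gives the results.

We set $G=c=m_1+m_2=1$, $\nu=m_1m_2$ and $\delta=m_1-m_2$. The separation is $R$, and $x=\Omega^{2/3}$, where $2\Omega$ is the frequency of the $(2,2)$ mode. The leading flux is $F_N=\frac{32}{5}\nu^2x^5$.

## II. Generation of logarithms

### A. Moments

For $R\ll r\ll1/\Omega$ the vacuum metric is a series in $r$ and $\ln r$. It is labelled by the mass $M$, by decaying potentials $U_\ell/r^{\ell+1}$, and by growing (tidal) potentials $V_\ell r^\ell$. We combine mass and current moments into two chiralities,

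$$U_\ell^\pm=\frac{(2\ell-1)!!}{\ell!}\Big(I_L\pm\frac{2i\ell}{\ell+1}J_L\Big)n^L ,$$

and likewise for $V$. The angular momentum $S$ gives $U_1^\pm=\pm iS\cos\theta$.

With $\langle\cdot\rangle$ the average over the sphere, the coupling to a tidal field is $\frac12\sum(2\ell+1)\langle U^+_\ell V^-_\ell+U^-_\ell V^+_\ell\rangle$. The linear flux is

$$F=\sum_\ell(2\ell+1)f_\ell\,\langle\partial_t^{\ell+1}U_\ell^+\,\partial_t^{\ell+1}U_\ell^-\rangle,\qquad (f_2,f_3,f_4)=\Big(\frac2{15},\frac2{945},\frac1{39690}\Big).$$

### B. Scale equation

Let $L(\Omega,V;\mu)$ be the time-symmetric Lagrangian of the binary and of the field in $r<1/\mu$. It is evaluated on the rigidly rotating solution in a prescribed corotating $V$. The moments $U$ are the derivatives of $L$ with respect to $V$.

Moving the boundary adds a shell of on-shell action. Powers of $\mu$ are local counterterms, so only the $1/r$ term of the radial Lagrangian matters:

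$$\partial L/\partial\ln\mu=\mathcal H(M,U,V).\tag{1}$$

This is a Hamilton–Jacobi equation, as in holographic renormalization [13]. Its characteristics describe the running of $U$ and $V$.

At $\mu=1/R$, $L$ has no logarithms of $x$ through 5PN order. They would require a running worldline coupling, and the only candidates, the static Love numbers, do not run [14].

At $\mu=\Omega$ the wave zone adds no logarithms either. The only other scale there is the radiation-reaction time, which could enter in three ways:

1. Energy emitted earlier lies outside the outgoing light cone. In Bondi coordinates, therefore, only the current Bondi mass enters the tails.
2. The accumulated memory is a supertranslation $\alpha\sim\int F\,du$. It changes the flux by $\alpha\dot F$ and the frequency by a fraction $\dot\alpha$. Both are 5PN terms without logarithms.
3. Dissipative and post-adiabatic corrections are powers of $\nu x^{5/2}$. They first multiply a logarithm at 5.5PN order.

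All logarithms thus come from integrating Eq. (1) over the interval $\ln(\Omega R)=\frac12\ln x$. Second order in $\mathcal H$ begins at 6PN. Contracting $\delta U$ with $\partial F/\partial U$ gives

$$\delta F=\ln x\,\frac{d\mathcal H}{d\lambda}\Big|_{\lambda=0},\qquad V_{\ell m}=\lambda f_\ell\,\omega^{2\ell+2}U_{\ell m},\quad\omega=m\Omega .\tag{2}$$

The derivative includes the response of $M$ and $U$ to $V$. Restricting $V$ to one mode gives the logarithm in that mode's flux.

### C. Couplings that contribute

Consider a monomial of $\mathcal H$ with $n$ decaying factors, counting $M$ as $\ell=0$. By dimensions it has $\sum_U(\ell+1)-\sum_V\ell-1$ time derivatives. Parity and time reversal then force $n$ to be odd.

The case $n=1$ is absent, because vacuum solutions regular at the origin have no logarithms. The case $n=5$ begins at 6PN. Terms with two factors of $V$ drop out of Eq. (2). This leaves

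$$\mathcal H=-2MF+\mathcal H_{MMUV}+\mathcal H_{MUUV}+\mathcal H_{UUUV}.\tag{3}$$

The first term is the usual tail logarithm, rederived in Sec. III. Section IV shows that it has no $UUU$ partner. The second term gives $dU/d\ln\mu=\gamma_\ell(M\omega)^2U$, with [10]

$$(\gamma_2,\gamma_3,\gamma_4)=-\Big(\frac{214}{105},\frac{26}{21},\frac{3142}{3465}\Big).$$

The third term begins at 4PN order with $S$ and mass quadrupoles. Each extra rank, and each current moment with $\ell\ge2$, costs $x^{1/2}$. The fourth term begins at 5PN order and involves only $S$ and mass quadrupoles.

A change of gauge redefines the moments by local polynomials. Those that break time reversal generate only terms with even $n$. By dimensions, the others affect our couplings only through $V_4\to V_4+cV_2V_2$ and its canonical partner. We fix $c$ by defining $V_4$ from the symmetric trace-free second covariant derivative of the Weyl tensor.

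## III. Couplings containing the mass

### A. One scalar equation

Let $\chi=1/r$. Plebański and Robinson [15] showed that, for the complex metric

$$\chi^2ds^2=2\,du\,d\chi+2\,d\zeta\,d\eta+(\chi W_{\eta\eta}+2M\chi^3)du^2+2(W_\eta-\chi W_{\eta\chi})du\,d\zeta+(\chi W_{\chi\chi}-2W_\chi)d\zeta^2,$$

the vacuum equations reduce to one equation for $W$. Schwarzschild is $W=-\chi\eta^2/2$, with $\zeta=e^{-i\varphi}\tan(\theta/2)$ and $\zeta\eta=1-\cos\theta$. A finite perturbation $w$ obeys

$$2w_{u\chi}+\chi^2w_{\chi\chi}-2\chi w_\chi+Dw-2M\chi(\chi^2w_{\chi\chi}-3\chi w_\chi+3w)=\chi(w_{\chi\chi}w_{\eta\eta}-w_{\chi\eta}^2)+2(w_\eta w_{\eta\chi}-w_\chi w_{\eta\eta}).\tag{4}$$

Here $D=2\partial_\zeta\partial_\eta-\eta^2\partial_\eta^2+2\eta\partial_\eta$. It has eigenvalue $-(\ell-1)(\ell+2)$ on the spin-2 harmonics $\mathcal Y$, which we normalize by $\mathcal Y_{\eta\eta}=Y$. Since $h_{uu}=rw_{\eta\eta}$, the coefficients of $\chi^{\ell+2}\mathcal Y$ and $\chi^{1-\ell}\mathcal Y$ are $U^+$ and $V^+$.

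The other half of the Weyl tensor is algebraically special, with $\Psi_0=0$. A perturbation of $\Psi_0$ obeys the adjoint of the linearized equation, as in Ref. [16]. Its Laurent coefficients are $U^-$ and $V^-$. Both series are expansions in an affine parameter on light cones, so they follow the convention of Sec. II C.

Because $\Psi_0=0$ is preserved, $\mathcal H_{MUUV}$ has no term with three plus labels. Equation (4) gives the terms with two, and complex conjugation gives the rest.

### B. Residues

Put $z=-2i\omega$ and $\rho=r-M$. Let $j=\ell$ for a decaying leg and $j=-\ell-1$ for a growing one. To first order in $M$ the linear solutions are

$$w=r^{-3}\rho^{1-j+Mz}\,{}_1F_1(-j-2+Mz;-2j;z\rho),\qquad\Psi_0=\rho^{-j-3+Mz}\,{}_1F_1(-j+2+Mz;-2j;z\rho).$$

For $j=\ell$ the series resonates with the growing solution. The unmatched source is $-4M(2\ell+1)f_\ell\omega^{2\ell+2}U$, which gives the term $-2MF$ of Eq. (3).

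Now take plus legs 1 and 2 and a minus leg 3, with $\sum z_i=0$. Two terms $\chi^p\mathcal Y_1$ and $\chi^q\mathcal Y_2$ produce $\chi^{p+q-1}N$ on the right of Eq. (4), where

$$N=\alpha_1p(p-3)+\alpha_2q(q-3)-2\beta(pq-p-q).$$

The constants $\alpha_1,\alpha_2,\beta$ are triple integrals with spin weights $(2,0,-2)$, $(0,2,-2)$ and $(1,1,-2)$. For weights $s_i$, such an integral is proportional to $\prod(\ell_i-s_i)!$ times the coefficient of $\prod t_i^{\ell_i+s_i}$ in

$$(t_1-t_2)^{\ell_1+\ell_2-\ell_3}(t_2-t_3)^{\ell_2+\ell_3-\ell_1}(t_3-t_1)^{\ell_3+\ell_1-\ell_2}.$$

We measure them in units of an invariant $\mathcal A$. For even $\sum\ell_i$, $\mathcal A=\langle Y_1Y_2Y_3\rangle$, the case $(0,0,0)$. For odd $\sum\ell_i$,

$$\mathcal A=\langle Y_3(m_2Y_1'Y_2-m_1Y_1Y_2')\rangle,$$

which is $\ell_1(\ell_1+1)$ times the case $(1,-1,0)$. Here $m_i$ are azimuthal numbers and the prime is $\partial/\partial\cos\theta$.

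The logarithm is the residue of $\Psi_0$ times the source. It vanishes at order $M^0$. To write it at order $M$, define

$$c_k=\frac{(a)_kz^k}{(-2j)_k\,k!},\qquad p=j_1+2-k_1,\qquad q=j_2+2-k_2,\qquad K=j_1+j_2+j_3+2,$$

with $a=-j\mp2$ for chirality $\pm$. The residue is then $M\mathcal A\,\mathcal C$, where

$$\mathcal C=\sum_{\sum k_i=K}\Big[N\sum_iz_i\partial_{a_i}-z_1N_p-z_2N_q\Big]c_{k_1}c_{k_2}c_{k_3}+\sum_{\sum k_i=K+1}\hat N\,c_{k_1}c_{k_2}c_{k_3},\tag{5}$$

$$\hat N=2\alpha_1(3-p)+2\alpha_2(3-q)+4\beta(p+q-3).$$

The three kinds of term come from the Kummer parameters, from the factors $\rho^{Mz}$, and from $r=\rho+M$ in the vertex. The coupling is $\frac M4\sum\mathcal A\,\mathcal C+\text{c.c.}$, summed over ordered pairs of plus modes.

A decaying $\ell=2$ leg resonates at $k=5$. For such a leg we take $c_k=z^k/k!$ (plus) or $c_k=\delta_{k0}$ (minus). The resonant term of order $M$ is $z^6\ln\rho/120$, and it matters only for ranks $(2,2,4)$. There $Nz\partial_ac_5$ is replaced by $(z^6/120)\,\partial N/\partial k$, with the index of the $\ell=4$ leg varied so that $\sum k_i$ stays fixed.

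Table I lists the finite sums (5). As an example, take the second row with $z_3=0$. Then $N=0$, $\hat N=-30$ and $\sum ccc=5z_2^4/216$, so $\mathcal C=-25z_2^4/36$.

**Table I.** Each entry is a homogeneous polynomial in the $z$'s of the two decaying legs, listed in descending powers of the lower-numbered one. Here $d=1596672$. In the last four rows leg 1 is $S$, and $\alpha_1$ drops out.

| $(\ell_1,\ell_2;\ell_3)$ | $\alpha_1,\alpha_2,\beta$ | $V$ leg | $\mathcal C$ |
|---|---|---|---|
| (2,2;2) | −1, −1, 1 | 3 | (−25, −10, 30, −10, −25)/144 |
| | | 1 | (−100, 125, −105, 65, −25)/144 |
| (2,2;4) | 5/2, 5/2, 10/3 | 3 | (455, −630, 455)/44 |
| | | 1 | (82992, −1470, 5400, −5175, 3255, −1305, 195)/$d$ |
| (2,4;2) | 1/6, 1/6, −1/6 | 3 | (13818, 9142, −3655, 1030, −80, −76, 13)/$d$ |
| | | 2 | (168, −203, 91)/132 |
| | | 1 | (24, −373, 1295, −2985, 5585, −9184, 13818)/$d$ |
| (2,2;3) | 5/12, −5/12, 0 | 3 | 35(1, −1, 1, −1)/96 |
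| | | 1 | −5(56, −30, 15, −7, 3, −1)/3456 |
| (2,3;2) | −1/12, −1/12, 1/12 | 3 | −(58, 25, −30, 10, 4, −3)/10368 |
| | | 2 | −7(8, −11, 8, −3)/288 |
| | | 1 | −(8, −35, 65, −85, 85, −58)/10368 |
| (2,3;3) | −5/2, 0, 5/4 | 3 | −7(265, −73, 6, −29, 23)/3168 |
| | | 2 | −7(672, −557, 292, −106, 23)/3168 |
| | | 1 | (672, −1105, 1170, −1025, 785, −522, 265)/114048 |
| (3,3;2) | −1/2, −1/2, 1/2 | 3 | (53, −23, −41, 70, −41, −23, 53)/114048 |
| | | 1 | −7(20, −63, 98, −96, 53)/3168 |
| (1,2;2) | ·, −1/3, 1/3 | 2 or 3 | $-5z_2^3/24$ |
| (1,3;3) | ·, −1/6, 5/12 | 2 or 3 | $-49z_2^3/720$ |
| (1,2;3) | ·, 5/3, 10/3 | 2; 3 | $-5z_2^4/216$; $35z_2^2/6$ |
| (1,3;2) | ·, 1/3, −1/3 | 2; 3 | $7z_2^2/6$; $-z_2^4/216$ |

There is no term with $S$ as the minus leg, since $\partial_\eta^2Y=0$ for $\ell=1$.

## IV. Couplings without the mass

### A. Reduction to the four-graviton amplitude

On-shell methods have been applied to related tail problems [17]. Here $\mathcal H_{UUUV}$ is the logarithm of a two-loop integral over the spatial momenta of legs 2, 3 and 4. Leg 1 is $V$ and is on shell.

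Consider diagrams in which legs 3 and 4 join first, and put $\mathbf p=\mathbf k_1+\mathbf k_2$. The integral over $\mathbf k_3$ has a part odd in $p$. This part equals $1/(8p)$ times the average of the numerator over the circle on which legs 3 and 4 are on shell. The even part produces no logarithm.

The logarithm is the residue of the remaining radial integral at $p=\infty$. The origin is regular after angular averaging. Cauchy's theorem therefore leaves two contributions: the cut of leg 2, between $|\omega_2|\mp|\omega_1|$, and the pole of the exchanged graviton.

The pole does not contribute. If legs 3 and 4 both oscillate, they are collinear there. Their current is then proportional to $p^\mu p^\nu$ and vanishes against the conserved source on the other side. If one leg is stationary, its momentum is zero there, and so is its source for $\ell\ge1$. The same argument shows that $\mathcal H$ has no $UUU$ term.

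On the cut, the integrand is the tree amplitude $8\pi\langle12\rangle^4[34]^4/(s_{12}s_{13}s_{14})$, with $s_{ij}=2(\omega_i\omega_j-\mathbf k_i\cdot\mathbf k_j)$. In terms of tidal tensors $\mathcal E$, its Lagrangian density is $32/\pi$ times the fraction in Eq. (6) below. The radial integral supplies a factor $-4\pi$, so

$$\mathcal H_{1234}=-128\,\Big\langle\!\!\Big\langle\sum\frac{(\mathcal E_a^+\!:\!\mathcal E_b^+)(\mathcal E_c^-\!:\!\mathcal E_d^-)}{s_{12}s_{13}s_{14}}\Big\rangle\!\!\Big\rangle .\tag{6}$$

The sum runs over the six assignments of chirality. The average is uniform over the cut in $p$, the angle $\psi$ on the circle, and the overall orientation.

A quadrupole $I$ has $\mathcal E^+=-\omega^4\epsilon\epsilon\,(\bar\epsilon\cdot I\cdot\bar\epsilon)$, with $\epsilon=(e_1+ie_2)/\sqrt2$. For $\mathcal E^-$, exchange $\epsilon$ and $\bar\epsilon$. By Eq. (2), leg 1 carries an extra factor $\omega^2$. A stationary moment $u_\ell^\pm P_\ell$ has $\mathcal E^\pm=\frac12\mathbf{kk}\,u_\ell^\pm(-ik_z)^\ell/\ell!$.

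Below we write each contribution as $\delta F=\gamma F_{22}\ln x$ and use units with $\omega=1$.

### B. Two stationary legs

Let $q=u_2=-\nu R^2/2$. Put $\sigma=p/2\in[0,1]$, $c^2=1-\sigma^2$ and $y=c\sin\psi$. The momenta are

$$\mathbf k_{1,2}=(\sigma,\pm c,0),\qquad\mathbf k_{3,4}=\sigma(-1,\pm i\cos\psi,\pm i\sin\psi),$$

and $s_{12}s_{13}s_{14}=-16\sigma^4(1-y^2)$.

Legs 1 and 2 depend on the orbital axis $\hat{\mathbf z}$ through the factor $[(1+\hat{\mathbf z}\cdot\mathbf e)/2]^4$. For opposite chiralities $\mathbf e=(0,1,-i\sigma)/c$, and for equal ones $\mathbf e=(1,0,ic)/\sigma$.

Averaging over $\hat{\mathbf z}$ multiplies a harmonic of degree $n$ by $4!^2/[(4-n)!(5+n)!]$ and evaluates it at $\mathbf e$. With $Z_i=\hat{\mathbf z}\cdot\mathbf k_i$ and $A_i=\mathbf e\cdot\mathbf k_i$, this gives

$$Z_3Z_4\to\tfrac2{35}A_3A_4+\tfrac2{21}\sigma^2,\qquad Z_3Z_4^2\to\tfrac1{70}A_3A_4^2+\tfrac2{21}\sigma^2A_4,$$

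$$Z_3^2Z_4^2\to\tfrac1{630}A_3^2A_4^2+\tfrac4{63}\sigma^2A_3A_4+\tfrac4{63}\sigma^4 .$$

Let $g_\pm$ be the result of applying these rules to $(\pm SZ_3-qZ_3^2/2)(-SZ_4-qZ_4^2/2)$. The chirality-preserving and chirality-flipping parts of Eq. (6) are

$$\gamma_{\rm pres}=5\langle\mathcal Kg_+\rangle,\qquad\mathcal K=\frac{[\sigma c\cos\psi+i(y-c^2)]^4}{1-y^2},\qquad A_3=-A_4=\frac\sigma c(i\cos\psi+\sigma\sin\psi),$$

$$\gamma_{\rm flip}=40\Big\langle\frac{\sigma^8g_-}{1-y^2}\Big\rangle,\qquad A_{3,4}=-(1\pm y).$$

The $\psi$ averages follow by residues. That of $1/(1-y^2)$ is $1/\sigma$. Those of $\mathcal KA_3^j$, for $j=0,\dots,4$, are

$$\frac{8c^8}\sigma-\frac{(1-\sigma)^4}2(15+28\sigma+15\sigma^2),\qquad-8\sigma c^6,\qquad\frac{\sigma^2c^4}8(-35+128\sigma-35\sigma^2),$$

$$\sigma^4c^2(14-32\sigma+14\sigma^2),\qquad\frac{\sigma^4}{16}(21-525\sigma^2+1024\sigma^3-525\sigma^4+21\sigma^6).$$

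Integrating over $\sigma$,

$$\gamma_{\rm pres}=-\tfrac{16}{63}S^2-\tfrac4{45}Sq+\tfrac8{31185}q^2,\qquad\gamma_{\rm flip}=\tfrac{40}{63}S^2-\tfrac49Sq+\tfrac{100}{891}q^2.\tag{7}$$

### C. Four oscillating legs

Take $m=(2,2,-2,-2)$, each mode with amplitude $|q|$, so that $F=2q^2/5$. Now $c=p/2$ is uniform on $[0,1]$, and $\sigma^2=1-c^2$. The denominator of Eq. (6) is $16\sigma^6\sin^2\psi$.

The orientation average is $\frac1{630}\sum_k\binom4k^2X^{4-k}Y^k$, where $X$ and $Y$ are the two products of spinor overlaps pairing legs 1, 2 with legs 3, 4. The numerator becomes $q^4(2N_A+4N_B)/630$, with

$$N_A=\sigma^{16}P_4\big(\cosh(\kappa-i\psi)\big),\qquad e^\kappa=\frac{1+c}{1-c},$$

$$N_B=Y^4c^8P_4(1+2Y/c^2),\qquad Y=\sigma^2\cos^2\frac\psi2 .$$

The forward poles need care. Detune the frequencies so that $\omega_1+\omega_3=\Delta$. The $\psi$ average of $1/s_{13}$ is then $p/(\Delta s_{12})$, and the pole contributes $4q^4/(25\Delta)$ to $\mathcal H_{1234}/\omega_1$.

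This pole part is odd in $\Delta$, by the symmetry $1\leftrightarrow3$, $2\leftrightarrow4$. The remainder at $\Delta=0$ is therefore the finite part, for which $\langle\cos2k\psi/\sin^2\psi\rangle=-2k$. The averages of $N_A$ and $N_B$ over the denominator are $-43/33$ and $-841/576$. Summed over legs, the finite part is $53516\,q^4/31185$.

The pole is the term $-2MF$ evaluated on the mass change $\delta\dot M=5\langle V\dot U\rangle$. That term contributes to $\mathcal H_{1234}/\omega_1$ in proportion to

$$\frac{\omega_1^5\omega_3}{\Delta}=-\Big(\frac1\Delta+2\Big)+O(\Delta),\qquad\omega_{1,3}=\pm1+\frac\Delta2 .$$

Its first part reproduces $4q^4/(25\Delta)$ exactly. Its second part, summed over pairs, adds $4F^2$ to the finite part. We subtract this, because the change in $M$ is counted in Sec. V C. Hence

$$\gamma_{\rm osc}=\Big(\frac{26758}{6237}-\frac85\Big)q^2.\tag{8}$$

For the binary, $S^2\omega^4=-Sq\,\omega^5=q^2\omega^6=16\nu^2x^5$. Equations (7) and (8) add up to

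$$\delta F/F_N=\tfrac{618208}{10395}\,\nu^2x^5\ln x.\tag{9}$$

## V. Reduction to circular orbits

### A. Two factors of the mass

We need the following known quantities [18], with fluxes in units of $F_N$ and half-integer orders omitted:

$$F_{22}=1+\tfrac{55\nu-107}{21}x+\big(\tfrac{4784}{1323}-\tfrac{87691}{5292}\nu+\tfrac{5851}{1323}\nu^2\big)x^2,$$

$$F_{21}=\tfrac{\delta^2x}{36}\big[1+\tfrac{20\nu-17}{14}x\big],\qquad F_{33}=\tfrac{1215\,\delta^2x}{896}[1+(4\nu-8)x],\qquad F_{31}=\tfrac{\delta^2x}{8064}\big[1-\tfrac{16+4\nu}3x\big],$$

$$(F_{32},F_{42},F_{44})=(1-3\nu)^2x^2\big(\tfrac5{63},\tfrac5{3969},\tfrac{1280}{567}\big),$$

$$M=1-\tfrac\nu2x+\tfrac{\nu(9+\nu)}{24}x^2,\qquad S=\tfrac{\nu}{\sqrt x}\big[1+\tfrac{9+\nu}6x\big],\qquad q=-\tfrac{\nu}{2x^2}\big[1-\tfrac{9+11\nu}6x\big].$$

The second term of Eq. (3) then contributes

$$\delta F=M^2x^3\ln x\sum\gamma_\ell\,m^2F_{\ell m}.\tag{10}$$

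### B. One factor of the mass

For the $(2,2)$ mode and one stationary leg, Table I gives $\gamma=\frac43MS\omega^3+\frac{20}{21}Mq\omega^4$. With 1PN corrections this is

$$\frac{\delta F}{F_N}=\nu x^4\ln x\Big\{\frac{32}3\Big[1+\Big(\frac{16\nu}7-\frac{151}{42}\Big)x\Big]-\frac{160}{21}\Big[1+\Big(\frac{2\nu}7-\frac{277}{42}\Big)x\Big]\Big\}.\tag{11}$$

All other triples are needed only at Newtonian order. Denote mass and current modes by $\ell_e^m$ and $\ell_b^m$, and put $s=\sin\theta$, $Z=\cos\theta$. In units of $\nu R^\ell e^{im(\varphi-\Omega t)}$ the modes are

$$2_e^{2,0}:\ \tfrac38s^2,\ -\tfrac12P_2;\qquad3_e^{3,1}:\ \tfrac5{16}s^3,\ \tfrac3{16}s(1-5Z^2);\qquad4_e^{4,2,0}:\ \tfrac{35}{128}s^4,\ \tfrac5{32}s^2(1-7Z^2),\ \tfrac38P_4;$$

$$S:\ Z;\qquad2_b^1:\ Zs;\qquad3_b^{2,0}:\ \tfrac{15}{16}Zs^2,\ -\tfrac34P_3 .$$

Modes with odd $m$ carry a factor $-\delta$. The modes $4_e$ and $3_b$ carry $1-3\nu$. Current modes, including $S$, carry $\pm iR\Omega$ according to chirality.

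By Eq. (2), the coefficient of $\nu x^5\ln x$ in $\delta F/F_N$ from one triple is its mass factor times

$$\frac{n(-2i)^{\ell_1+\ell_2+\ell_3-2}}{48}\sum_{\text{minus leg}}\ \sum_{V\text{ leg}}\Big(\prod_{\text{current legs}}\pm i\Big)\,\hat f_\ell\,m^{2\ell+2}\,\mathcal A\,\mathcal C\big|_{z_i=m_i}.\tag{12}$$

Here $\ell$ and $m$ belong to the $V$ leg, and $\hat f_{2,3,4}=1,\,-1/252,\,1/84672$. The factor $n$ is 1 if the triple is its own conjugate or repeats a mode, and 2 otherwise. For odd $\sum\ell_i$, $\mathcal A$ changes sign when two legs are exchanged.

**Table II.** Values of Eq. (12). The first six rows have mass factor $1-3\nu$ and sum to $-35876272/654885$. The others have mass factor $\delta^2$ and sum to $4369/1890$.

| Triple | $\mathcal A$ | Value |
|---|---|---|
| $2_e^2\,2_e^2\,4_e^{-4}$ | 1/64 | −274760/6237 |
| $2_e^2\,2_e^{-2}\,4_e^0$ | 3/2240 | −3512/3465 |
| $2_e^0\,2_e^2\,4_e^{-2}$ | 1/224 | −1856/130977 |
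| $2_e^2\,2_e^{-2}\,3_b^0$ | 27/560 | −2896/315 |
| $2_e^2\,2_e^0\,3_b^{-2}$ | 9/112 | 32/189 |
| $S\,2_e^2\,3_b^{-2}$ | 3/112 | −128/189 |
| $2_e^0\,2_b^1\,3_e^{-1}$ | 3/70 | 1/4536 |
| $2_e^2\,2_b^1\,3_e^{-3}$ | −3/28 | 55201/6048 |
| $2_e^2\,2_b^{-1}\,3_e^{-1}$ | −9/140 | −2129/3360 |
| $2_e^0\,2_b^1\,2_b^{-1}$ | −1/105 | −5/2268 |
| $2_e^2\,2_b^{-1}\,2_b^{-1}$ | 1/35 | −11/28 |
| $2_e^0\,3_e^3\,3_e^{-3}$ | 5/672 | −10935/1792 |
| $2_e^0\,3_e^1\,3_e^{-1}$ | −3/1120 | 1/241920 |
| $2_e^2\,3_e^1\,3_e^{-3}$ | 1/224 | −135343/8064 |
| $2_e^2\,3_e^{-1}\,3_e^{-1}$ | 3/560 | −41/8064 |
| $S\,2_b^1\,3_e^{-1}$ | −1/35 | −2/2835 |
| $S\,2_b^1\,2_b^{-1}$ | 2/15 | 1/54 |
| $S\,3_e^3\,3_e^{-3}$ | 15/112 | 2187/128 |
| $S\,3_e^1\,3_e^{-1}$ | 3/112 | 1/51840 |

With $V$ restricted to the $(2,\pm2)$ modes, the two sums become $-10277024/218295$ and $-2984/945$.

### C. Response of the orbit

The term $-2MF$ contains no $V$, but $M$ and $U$ respond to $V$. Since $dF/d\lambda=2L_{\lambda\lambda}$, it contributes

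$$\delta F=-\ln x\,(4ML_{\lambda\lambda}+2FM_\lambda),\qquad L_{\lambda\lambda}=\Lambda-\frac{\big(\sum F_{\ell m}\,R\,\partial_R\ln U_{\ell m}\big)^2}{R^2\partial_R^2L_0}.$$

Derivatives are taken at fixed $\Omega$. Here $L_0$ is the unperturbed Lagrangian, and $\lambda^2\Lambda/2$ is the explicit term quadratic in $V$.

We use the 1PN gauge with $g_{00}=-e^{-2\Phi}$ and conformally flat space [19], and put $v=R\Omega$. The Lagrangian and the off-shell quadrupole are

$$\frac{L_0}\nu=\frac{v^2}2+\frac1R+\frac{1-3\nu}8v^4+\frac{(3+\nu)v^2}{2R}-\frac1{2R^2},\qquad U_{22}\propto R^2\Big[1+\frac{19}{42}(1-3\nu)v^2-\frac{1-2\nu}R\Big].$$

They give

$$R^2\partial_R^2L_0=3\nu x\Big[1-\frac{1+3\nu}2x\Big],\qquad R\,\partial_R\ln U_{22}=2+\Big(\frac{40}{21}-\frac{33\nu}7\Big)x .$$

The modes with odd $m$ scale as $R^3$, and their 1PN fluxes sum to $155\,\delta^2xF_N/112$.

The Newtonian displacement is $\partial_\lambda R=-2F/(3\nu R\Omega^2)$. It changes the internal energy by $M_\lambda=-4F/3$.

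An external potential $\Phi$ adds the term $-\frac12\sum m_a\Phi^2$ to the Lagrangian. We must also impose $V_4=0$ in the convention of Sec. II C. Along a complex null spatial direction write $\Phi=g\xi^2/2$, so that the affine parameter is $\tau=\xi+g\xi^3/3$. The tidal component is then

$$e^\Phi\,\partial_\tau^2e^{-\Phi}=-g+5g^2\tau^2 .$$

Cancelling the second term requires adding $\frac53(\Phi^2)_{\ell=4}$ to $\Phi$. At the bodies $(\Phi^2)_{\ell=4}=\frac{19}{35}\Phi^2$. Therefore $\Lambda=\frac{17}{21}(1-3\nu)F^2/\nu$.

Collecting these terms,

$$\frac{\delta F}{F_N}=\frac{512}{15}\nu x^4\ln x\Big[1-\Big(\frac{475}{112}+\frac{268}{21}\nu\Big)x\Big].\tag{13}$$

For the $(2,2)$ mode alone, subtract $\frac{496}7\nu\delta^2x^5\ln x$.

## VI. Consistency checks

All arithmetic was done by hand, so independent checks matter.

**Known orders.** Equations (10), (11) and (13) give the 4PN flux logarithm $\frac{232597}{8820}+\frac{20739}{245}\nu$. They also give the 4PN amplitude logarithm $\frac{22898}{2205}+\frac{7642}{441}\nu$. Both agree with Ref. [2]. The 5PN term at $\nu=0$ agrees with Ref. [7].

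**Tails of memory.** The first two rows of Table I give

$$\frac{dI_{ij}}{d\ln\mu}=-\frac47M\big[5I_{a\langle i}I^{(4)}_{j\rangle a}-6I^{(1)}_{a\langle i}I^{(3)}_{j\rangle a}+3I^{(2)}_{a\langle i}I^{(2)}_{j\rangle a}\big].$$

This equals the scale dependence of the tails of memory [2,4] together with the non-local part of the source quadrupole [20].

**Angular momentum.** The diagonal terms $\frac23mMS\omega^3$ ($\ell=2$) and $\frac7{45}mMS\omega^3$ ($\ell=3$) agree with the general-$\ell$ formula of Ref. [11]. The mixing of $2_e$ into $3_b$ agrees with Ref. [12], as does the total $S^2$ coefficient $8/21$ in Eq. (7).

**Kerr.** The chirality-flipping part must vanish for Kerr multipoles. At orders $a^2$, $a^3$ and $a^4$ we find

$$\tfrac{40}{63}-\tfrac{40}{63}=0,\qquad\tfrac49-\tfrac49=0,\qquad\tfrac{100}{891}+\tfrac{64}{891}-\tfrac{988}{31185}-\tfrac{16}{105}=0 .$$

Each identity balances Sec. III against Sec. IV. The four terms of the last are $q^2$, $Su_3$, $Mu_4$, and the response to the $V^2$ coupling of Sec. V C. The $Su_3$ term uses the further rule $Z_3Z_4^3\to A_3A_4^3/630+\sigma^2A_4^2/21$.

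**Displaced Schwarzschild.** A translation by $b$ along the axis mixes the $(2,2)$ mode into $\ell=3$ and $\ell=4$. With $\omega=1$, the probabilities are $\frac5{63}b^2(1-b^2/12)$ and $\frac5{1764}b^4$. The values of $\gamma_\ell$ then predict a change

$$M^2\big(\tfrac4{63}b^2-\tfrac{13}{6237}b^4\big).$$

Our couplings give $\frac{20}{63}-\frac{16}{63}$ and $-\frac{47}{4455}+\frac8{31185}+\frac{256}{31185}$, in agreement. This check and the Kerr check also confirm the convention for $V_4$.

**Reciprocity.** When one leg is stationary, $\hat f_\ell m^{2\ell+2}\mathcal C$ must not depend on which oscillating leg is $V$. The separately computed rows of Table I satisfy this.

No external value is available for Eq. (8), for the full frequency dependence of the rows with $\ell\ge3$, or for the 1PN part of Eq. (13). These rest on the derivations above.

## VII. Results

### A. Flux and amplitude

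**Table III.** Contributions to the mass-ratio dependence of the $x^5\ln x$ term in $F/F_N$.

| Source | $\nu$ | $\nu^2$ |
|---|---|---|
| Eq. (10) | −63605887/261954 | −5865980/43659 |
| Eq. (11), $S$ | −2416/63 | 512/21 |
| Eq. (11), $q$ | 22160/441 | −320/147 |
| Table II, $1-3\nu$ | −35876272/654885 | 35876272/218295 |
| Table II, $\delta^2$ | 4369/1890 | −8738/945 |
| Eq. (13) | −3040/21 | −137216/315 |
| Eq. (9) | 0 | 618208/10395 |

Adding the entries of Table III gives the main result:

$$\boxed{\ \frac F{F_N}=\Big[\frac F{F_N}\Big]_{4.5\rm PN}+\Big(\frac{916628467}{15717240}-\frac{280386251}{654885}\nu-\frac{2204042}{6615}\nu^2\Big)x^5\ln x+O(x^5)\ }\tag{14}$$

Restricting $V$ to the $(2,\pm2)$ modes gives the corresponding coefficient in $F_{22}/F_N$,

$$-\frac{4095104}{138915}-\frac{9424132}{56595}\nu+\frac{9160664}{138915}\nu^2 .$$

Taking the square root, the $(2,2)$ amplitude divided by its Newtonian value contains

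$$|\hat h_{22}|\supset\Big(\frac{232511}{39690}-\frac{31820623}{436590}\nu+\frac{627031}{39690}\nu^2\Big)x^5\ln x.\tag{15}$$

### B. Phase

By Sec. II B, the Bondi energy has the same logarithms as $\Omega\,\partial_\Omega L-L$. These follow from $\delta L=-MF\ln x$ and reproduce Ref. [8]:

$$E\supset-\frac{\nu x}2\Big[\frac{448}{15}\nu x^4-\Big(\frac{4988}{35}+\frac{656}5\nu\Big)\nu x^5\Big]\ln x .$$

We expand $\dot x=-F/E'(x)$ using the known lower orders [2]. The TaylorT4 series then contains

$$\frac{5\dot x}{64\nu x^5}\supset\Big(-\frac{5910592}{1964655}+\frac{3764490659}{5239080}\nu+\frac{752039}{882}\nu^2\Big)x^5\ln x.\tag{16}$$

If the reciprocal of this series contains $b\,x^5\ln x$, the stationary-phase integral contributes $8b\,v^{10}\ln v$, where $v=\sqrt x$. The TaylorF2 phase therefore contains

$$\frac{128\nu v^5}3\,\Psi\supset\Big(\frac{6470582647}{27505170}-\frac{11635655447}{4584195}\nu-\frac{18940132}{6615}\nu^2\Big)v^{10}\ln v.\tag{17}$$

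Horizon absorption, static tides and corrections to the stationary-phase approximation add no logarithm at this order.

| Coefficient | $\nu=0$ | $\nu=1/4$ |
|---|---|---|
| Flux, Eq. (14) | 58.32 | −69.54 |
| Amplitude, Eq. (15) | 5.86 | −11.38 |
| TaylorT4, Eq. (16) | −3.01 | 229.92 |
| TaylorF2, Eq. (17) | 235.25 | −578.25 |

## VIII. Conclusions

Equations (14)–(17) give the first term beyond 4.5PN order for arbitrary mass ratio. The test-mass coefficient is a poor substitute for it. In the flux, that coefficient has the wrong sign for mass ratios below about 5.9, a range that includes the binaries of Refs. [1] and [6].

At the end of the comparison interval of Ref. [1], where $x=0.136$, the new TaylorT4 term is about 2% of the leading chirp rate. It is some 75 times larger than the test-mass value would suggest. This is not a prediction of the net dephasing, because the unknown non-logarithmic 5PN term can offset it. That term is now the leading unknown in the flux and phase. Computing it requires the 5PN source moments and the finite parts of the interactions considered here.
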